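# Nonconvex and Disconnected Coincidence Sets for Quasilinear Obstacle Problems in Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the obstacle problem $\operatorname{div}(a(|\nabla u|^2)\nabla u)=\mathbf 1_{\{u>0\}}$ with constant boundary values in a convex domain of $\mathbb R^n$. The coincidence set is known to be convex for the Laplacian in every dimension, and Dolbeault and Monneau proved its convexity for quasilinear operators in the plane. We show that their theorem does not extend to any dimension $n\ge3$. For a uniformly elliptic operator with a real analytic, increasing coefficient, the coincidence set in a smooth, uniformly convex domain can have arbitrarily many connected components. Convexity also fails for the minimal surface operator when $n\ge6$. In high dimension it fails whenever the reciprocal of the inverse flux function is not convex. The proofs locate the free boundary through a parameter-dependent family of lower-dimensional problems.

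## 1. Introduction

This article concerns a nonlinear membrane which is held at constant height along the boundary of a convex domain and is pressed by a uniform load against a flat obstacle. Given a bounded convex domain $\Omega\subset\mathbb R^n$ and $h>0$, the height of the membrane solves

$$
\operatorname{div}\big(a(|\nabla u|^2)\nabla u\big)=\mathbf 1_{\{u>0\}},\quad u\ge0\quad\text{in }\Omega,\qquad u=h\quad\text{on }\partial\Omega. \tag{1.1}
$$

The choice $a\equiv1$ gives the classical obstacle problem. For $a(q)=(1+q)^{-1/2}$, the graph of $u$ has constant mean curvature away from the obstacle. We ask whether the *coincidence set* $\Lambda:=\{u=0\}$ inherits the convexity of $\Omega$, and we give a negative answer in every dimension $n\ge3$.

The convexity of free boundaries is a classical subject (see, e.g., [2], [6] and [9]). Friedman and Phillips [4] proved that $\Lambda$ is convex for a class of semilinear equations in planar convex domains, and Kawohl [8] treated the Laplacian in every dimension. Dolbeault and Monneau [3] then proved the planar theorem for quasilinear equations of the form (1.1). To the best of our knowledge, the quasilinear problem has remained open for $n\ge3$.

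The two available methods leave this case undecided for different reasons. Concavity maximum principles give the convexity of all sublevel sets at once, and this property can fail for quasilinear equations already in the plane [13]. The method of [3] studies the curvature of a level set at the points where the gradient is maximal. In higher dimension, an argument of this type sees only the mean curvature.

We work in long convex domains. There the solution is controlled by problems posed on the cross-sections, with the axial coordinate as a parameter. When the sections are balls, the free boundary of each such problem is determined by one integral equation. We differentiate this equation twice and identify the term that destroys convexity. To disconnect $\Lambda$ we let the sections change shape. We show that the depth of the unconstrained solution need not be quasiconcave under Minkowski addition, and we then choose a convex family of sections whose depth crosses the level $h$ many times.

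Long domains and slowly varying profiles have been used to produce nonconvex *level sets* by Wang [13], by Hamel, Nadirashvili and Sire [7] and by Zhang [14] (see also the survey [15]). We take this general strategy from those works. One-dimensional profiles cannot give a counterexample for $\Lambda$, because in a strip the width of the coincidence set is an affine function of the width of the strip. Our examples depend on the curvature of the sections.

Our contributions are the following.

*i)* For every $n\ge3$ there is a uniformly elliptic operator, with $a$ real analytic and increasing, for which $\Lambda$ can have arbitrarily many components (Theorem 5.3).

*ii)* For the minimal surface operator, $\Lambda$ can be nonconvex in every dimension $n\ge6$ (Theorem 4.3).

*iii)* An explicit condition on $a$ is necessary for $\Lambda$ to be convex in all dimensions (Theorem 4.4).

We do not decide the case of the minimal surface operator for $n=3,4,5$, nor whether the condition in *iii)* is also sufficient.

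Section 2 sets up the problem, and Section 3 introduces the problems on the cross-sections. Radial sections are analysed in Section 4, and the disconnected examples are built in Section 5. Three technical proofs are collected in Appendix A.

## 2. The Quasilinear Obstacle Problem

The following assumption is in force throughout.

**Assumption 2.1.** The coefficient $a$ belongs to $C^\infty([0,\infty))$, and the *flux function* $\sigma(p):=a(p^2)p$ satisfies $\sigma'>0$ on $[0,\infty)$.

In every dimension we write

$$
A(\xi):=a(|\xi|^2)\xi,\qquad Qu:=\operatorname{div}A(\nabla u),\qquad W(p):=\int_0^p\sigma(q)\,dq .
$$

The eigenvalues of $DA(\xi)$ are $a(|\xi|^2)$ and $\sigma'(|\xi|)$, so $A$ is strictly monotone. We call $Q$ *uniformly elliptic* if $\sigma'$ lies between two positive constants, in which case so does $a$. The inverse of $\sigma$ is denoted by

$$
g:[0,s_\infty)\to[0,\infty),\qquad s_\infty:=\sup\sigma .
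$$

Let $\mathcal K:=\{v\in h+H_0^1(\Omega):v\ge0\}$. A *solution* of (1.1) is a function $u\in\mathcal K$ such that

$$
\int_\Omega A(\nabla u)\cdot\nabla(v-u)+(v-u)\ \ge\ 0\qquad\text{for all }v\in\mathcal K. \tag{2.1}
$$

If $Q$ is not uniformly elliptic, we also require $u$ to be Lipschitz. By strict monotonicity there is at most one solution. For uniformly elliptic $Q$ the solution exists, is continuous on $\overline\Omega$, and satisfies (1.1) almost everywhere (see, e.g., [10]). Notice that (2.1) gives $Qu\le1$ in the weak sense.

A convex domain is called *regular* if it is bounded and its boundary is $C^\infty$ with positive principal curvatures. Every bounded convex domain is a Hausdorff limit of regular ones, and the approximation can be chosen to preserve rotational symmetry [12, Sec. 3.4].

The next comparison principle is standard, and its proof is recalled in Appendix A.1.

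**Lemma 2.2.** *Let $Q$ be uniformly elliptic and let $u$ solve (1.1). Let $G\subset\Omega$ be open and $U\in H^1(G)\cap C(\overline G)$.*

1. *If $U\ge0$, $QU\le1$ in $G$, and $U\ge u$ on $\partial G$, then $U\ge u$ in $G$.*
2. *If $QU\ge1$ in $G\cap\{U>0\}$, and $U\le u$ on $\partial G$, then $U\le u$ in $G$.*

Taking $U\equiv h$ shows that $0\le u\le h$.

## 3. The Family of Associated Cross-Section Problems

From now on $n=k+1$ with $k\ge2$, and points are written as $(x,z)\in\mathbb R^k\times\mathbb R$. For a bounded convex domain $D\subset\mathbb R^{k+1}$ and $\varepsilon>0$ we set

$$
D_t:=\{x:(x,t)\in D\},\qquad \Omega_\varepsilon:=\{(x,z):(x,\varepsilon z)\in D\}.
$$

If $D$ is regular, then so is $\Omega_\varepsilon$. In this section $Q$ is uniformly elliptic. We denote by $u_\varepsilon$ the solution of (1.1) in $\Omega_\varepsilon$ and by $\Lambda_\varepsilon$ its coincidence set.

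For a function $v$ on $K\subset\mathbb R^k$, let $v^\theta(x):=\theta v(x/\theta)$ on $\theta K$. Then

$$
Qv^\theta(x)=\theta^{-1}(Qv)(x/\theta). \tag{3.1}
$$

**Proposition 3.1.** *Let $K\subset\mathbb R^k$ be a bounded convex domain, let $v\in C^{1,1}(\overline K)$, and suppose that $D_t\neq\emptyset$.*

1. *Assume that $\overline K\subset D_t$, $v\ge0$, $Qv\le1$ a.e., and $v\ge h$ on $\partial K$. If $\theta>1$ is close enough to $1$, then $u_\varepsilon(\cdot,t/\varepsilon)\le v^\theta$ on $\theta K$ for all small $\varepsilon$.*
2. *Assume that $\overline{D_t}\subset K$, $v\le h$, and $Qv\ge1$ a.e. in $\{v>0\}$. If $\theta<1$ is close enough to $1$, then $u_\varepsilon(\cdot,t/\varepsilon)\ge v^\theta$ on $D_t$ for all small $\varepsilon$.*

**Proof.** For fixed $\tau>0$ put $\zeta(z):=h(\varepsilon z-t)^2/\tau^2$. On $\{|\varepsilon z-t|\le\tau\}$ we have $\zeta'=O(\varepsilon)$ and $\zeta''=O(\varepsilon^2)$. Since $DA$ is smooth and $\nabla v$, $D^2v$ are bounded, it follows that

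$$
Q\big(v^\theta(x)\pm\zeta(z)\big)=Qv^\theta(x)+O(\varepsilon) \tag{3.2}
$$

uniformly, almost everywhere.

1. Take $\theta>1$ with $\theta\overline K\subset D_t$. Then take $\tau$ such that $\theta\overline K\subset D_{t'}$ for $|t'-t|\le\tau$. Let $G:=\theta K\times\{|\varepsilon z-t|<\tau\}$ and $U:=v^\theta+\zeta$. We have $U\ge0$ in $G$ and $U\ge h\ge u_\varepsilon$ on $\partial G$. By (3.1) and (3.2), $QU\le\theta^{-1}+O(\varepsilon)\le1$ for small $\varepsilon$. Lemma 2.2(1) gives $u_\varepsilon\le U$, and $\zeta$ vanishes at $z=t/\varepsilon$.

2. Take $\theta<1$ with $\overline{D_t}\subset\theta K$. Since $D$ is convex and $D_t\ne\emptyset$, the section of $\overline D$ at height $t$ is $\overline{D_t}$. By compactness there is $\tau$ such that $D_{t'}\subset\theta K$ for $|t'-t|\le\tau$. Let $G:=\Omega_\varepsilon\cap\{|\varepsilon z-t|<\tau\}$ and $U:=v^\theta-\zeta$. Then $U\le h$ everywhere, and $U\le0$ on the two ends of $G$. Hence $U\le u_\varepsilon$ on $\partial G$. Where $U>0$ we have $v^\theta>0$, so $QU\ge\theta^{-1}-O(\varepsilon)\ge1$. Lemma 2.2(2) concludes the proof. $\square$

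We shall use two kinds of profiles $v$. The radial solutions of the obstacle problem are studied in Section 4. The others come from the problem without obstacle,

$$
Qw_K=-1\ \text{ in }K,\qquad w_K=0\ \text{ on }\partial K. \tag{3.3}
$$

For a regular convex $K\subset\mathbb R^k$, this problem has a unique solution $w_K\in C^\infty(\overline K)$ (see [5] or [11]). By the comparison principle, $w_K$ is positive and increases with $K$. We call

$$
M(K):=\max w_K
$$

the *depth* of $K$.

**Corollary 3.2.** *Let $K\subset\mathbb R^k$ be a regular convex domain and $D_t\ne\emptyset$. For all small $\varepsilon$ the following hold.*

1. *If $\overline K\subset D_t$ and $M(K)>h$, then $\Lambda_\varepsilon$ meets the hyperplane $\{z=t/\varepsilon\}$.*
2. *If $\overline{D_t}\subset K$ and $M(K)<h$, then $\Lambda_\varepsilon$ does not meet that hyperplane.*

**Proof.** Apply Proposition 3.1(1) to $v=M(K)-w_K$, which vanishes at some point. Apply Proposition 3.1(2) to $v=h-w_K$, which is positive. $\square$

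## 4. The Radial Free Boundary and the Failure of Convexity

Here $Q$ need not be uniformly elliptic. For $\rho>0$ and $r\ge\rho$ define

$$
S_\rho(r):=\frac{r^k-\rho^k}{k\,r^{k-1}},\qquad V_\rho(r):=\int_\rho^r g\big(S_\rho(y)\big)\,dy,
$$

where $V_\rho$ is defined as long as $S_\rho(r)<s_\infty$. Set $V_\rho:=0$ on $[0,\rho]$. We have

$$
S_\rho'+\frac{k-1}{r}S_\rho=1. \tag{4.1}
$$

Hence $v_\rho(x):=V_\rho(|x|)$ is of class $C^{1,1}$ and satisfies $Qv_\rho=\mathbf 1_{\{|x|>\rho\}}$ in $\mathbb R^k$. It solves (1.1) in the ball of radius $R=R(\rho)$ exactly when

$$
\int_\rho^{R}g\Big(\frac{y^k-\rho^k}{k\,y^{k-1}}\Big)\,dy=h. \tag{4.2}
$$

It is convenient to use the flux as the independent variable. Let $r(s,\rho)$ be the inverse of the increasing function $S_\rho$. It is smooth for $s\ge0$, $\rho>0$, and homogeneous of degree one. Moreover

$$
r_\rho>0,\qquad r_s=\frac{k}{1+(k-1)(\rho/r)^k}\in[1,k],\qquad r_{ss}>0.
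$$

Euler's relations $s\,r_{ss}+\rho\,r_{s\rho}=0$ and $s\,r_{s\rho}+\rho\,r_{\rho\rho}=0$ give, for $s>0$,

$$
r_{s\rho}<0,\qquad r_{\rho\rho}>0,\qquad r_{s\rho}^2=r_{ss}\,r_{\rho\rho}. \tag{4.3}
$$

Equation (4.2) now reads

$$
\int_0^{s}g(q)\,r_s(q,\rho)\,dq=h,\qquad R=r(s,\rho). \tag{4.4}
$$

Since $r_s$ decreases in $\rho$, the values of $\rho$ for which (4.4) has a solution $s<s_\infty$ form an open interval $\mathcal I_h$, possibly empty. By the implicit function theorem, $s=s(\rho)$ and $R=R(\rho)$ are smooth on $\mathcal I_h$.

**Proposition 4.1.** *The functions $s$ and $R$ are increasing on $\mathcal I_h$, and*

$$
R''=\frac1{g(s)}\int_0^s g'(q)\,r_{\rho\rho}(q,\rho)\,dq-\frac{g'(s)}{g(s)^3}\,\frac{I^2}{r_s(s,\rho)},
\qquad I:=-\int_0^s g(q)\,r_{s\rho}(q,\rho)\,dq>0. \tag{4.5}
$$

**Proof.** Differentiating (4.4) gives $g(s)\,r_s(s,\rho)\,s'=I$. Therefore $s'>0$ and $R'=r_\rho(s,\rho)+I/g(s)>0$. As $g(0)=0$, an integration by parts turns the last identity into

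$$
g(s)R'=\int_0^s g'(q)\,r_\rho(q,\rho)\,dq .
$$

A second differentiation yields

$$
g(s)R''=\int_0^s g'(q)\,r_{\rho\rho}(q,\rho)\,dq-g'(s)\,s'\,\big(R'-r_\rho(s,\rho)\big).
$$

Substituting the expressions for $s'$ and $R'-r_\rho$ gives (4.5). $\square$

The next result transfers a failure of convexity of $R$ to the problem in one more dimension.

**Proposition 4.2.** *If $R$ is not convex on $\mathcal I_h$, then there is a regular convex domain $\Omega\subset\mathbb R^{k+1}$ in which (1.1) has a Lipschitz solution with nonconvex coincidence set.*

**Proof.** *Step 1.* Choose $\rho_-<\rho_+<\rho^\sharp$ in $\mathcal I_h$ such that, with $\rho_0:=(\rho_-+\rho_+)/2$,

$$
R(\rho_0)>\tfrac12\big(R(\rho_-)+R(\rho_+)\big).
$$

Put $R^\sharp:=R(\rho^\sharp)$ and $P:=g(s(\rho^\sharp))$. Consider the truncated cone with radii $R(\rho_\pm)$ at heights $\pm1$. Enlarging it slightly and smoothing it, we obtain a regular convex domain $D=\{|x|<f(t)\}$ with

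$$
f(\pm1)>R(\rho_\pm),\qquad f(0)<R(\rho_0),\qquad \max f<R^\sharp. \tag{4.6}
$$

*Step 2.* Modify $\sigma$ on $(P+1,\infty)$ so that the resulting operator $\widetilde Q$ is uniformly elliptic. For $\rho\le\rho^\sharp$ we have $|\nabla v_\rho|\le P$ in the ball of radius $R(\rho)$. These radial solutions are therefore not affected by the modification.

Let $u_\varepsilon$ solve (1.1) for $\widetilde Q$ in $\Omega_\varepsilon$. We prove in Appendix A.2 that $|\nabla u_\varepsilon|\le P$ for small $\varepsilon$. Thus $u_\varepsilon$ satisfies (2.1) for the original operator as well.

*Step 3.* Fix a unit vector $e\in\mathbb R^k$. By (4.6), Proposition 3.1(1) applies to $v_{\rho_\pm}$ at $t=\pm1$. It shows that

$$
(\rho_\pm e,\pm1/\varepsilon)\in\Lambda_\varepsilon
$$

for small $\varepsilon$. Proposition 3.1(2) applies to $v_{\rho_0}$ at $t=0$. It gives, for some $\theta<1$,

$$
u_\varepsilon(\rho_0e,0)\ge\theta V_{\rho_0}(\rho_0/\theta)>0.
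$$

The midpoint of the two points above is therefore not in $\Lambda_\varepsilon$. $\square$

We can now prove the two main results of this section.

**Theorem 4.3.** *Let $a(q)=(1+q)^{-1/2}$ and $n\ge6$. There are $h>0$ and a regular convex domain $\Omega\subset\mathbb R^n$ in which (1.1) has a Lipschitz solution with nonconvex coincidence set.*

**Proof.** Here $k\ge5$, $s_\infty=1$ and $g(s)=s/\sqrt{1-s^2}$. In particular $g(s)\ge s$ and $g'(s)/g(s)^3=s^{-3}\ge1$.

Let $0<\rho<s<1$, and define $h$ by (4.4). Since $r_{s\rho}$ is negative and homogeneous of degree $-1$,

$$
I\ge-\int_0^\rho q\,r_{s\rho}(q,\rho)\,dq=c\rho,
$$

where $c>0$ depends only on $k$. By (4.5) and $r_s\le k$,

$$
R''(\rho)\le\frac1{g(s)}\int_0^s g'(q)\,r_{\rho\rho}(q,\rho)\,dq-\frac{c^2\rho^2}{k}. \tag{4.7}
$$

As $s\uparrow1$ we have $g(s)\to\infty$, so the first term on the right tends to $r_{\rho\rho}(1,\rho)$.

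The number $r(1,\rho)$ solves $r^k-kr^{k-1}=\rho^k$, and $r=k$ is a simple root of the left-hand side. Hence $r(1,\rho)$ is a smooth function of $\rho^k$ near $0$, and $r_{\rho\rho}(1,\rho)=O(\rho^{k-2})$.

Because $k-2>2$, we can fix $\rho$ so small that $r_{\rho\rho}(1,\rho)<c^2\rho^2/k$. We then take $s$ close to $1$. For the corresponding $h$, (4.7) gives $R''(\rho)<0$, and Proposition 4.2 applies. $\square$

**Theorem 4.4.** *Suppose that $1/g$ is not convex on $(0,s_\infty)$. For every sufficiently large $n$ there are $h>0$ and a regular convex domain $\Omega\subset\mathbb R^n$ in which (1.1) has a Lipschitz solution with nonconvex coincidence set.*

**Proof.** Let $\gamma:=g'/g^2=-(1/g)'$. By assumption there are $0<\alpha_0<\beta_0<s_\infty$ with $\gamma(\alpha_0)<\gamma(\beta_0)$. Set $H:=\int_{\alpha_0}^{\beta_0}g$, and define $\beta(\alpha)$ near $\alpha_0$ by $\int_\alpha^{\beta(\alpha)}g=H$. Then

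$$
\beta'=\frac{g(\alpha)}{g(\beta)},\qquad 
\beta''=\frac{g(\alpha)^2}{g(\beta)}\big(\gamma(\alpha)-\gamma(\beta)\big).
$$

Thus $\beta$ is strictly concave near $\alpha_0$.

Take $h=kH$ and $\rho=k\alpha$. After rescaling, (4.2) becomes

$$
\int_\alpha^{R/k}g\Big(y\big(1-(\alpha/y)^k\big)\Big)\,dy=H .
$$

By dominated convergence, for each $\alpha$ near $\alpha_0$ we have $k\alpha\in\mathcal I_h$ for large $k$, and $R(k\alpha)/k\to\beta(\alpha)$. A strict midpoint inequality for $\beta$ therefore passes to $R$ for all large $k$. Proposition 4.2 applies again. $\square$

**Remark 4.5.**

**1.** The hypothesis of Theorem 4.4 cannot be weakened for radial sections. If $1/g$ is convex, then $g'(q)\ge\gamma(s)g(q)^2$ for $q\le s$. By (4.3) and the Cauchy–Schwarz inequality,

$$
I^2\le\int_0^s r_{ss}\,dq\int_0^s g^2r_{\rho\rho}\,dq\le\frac{r_s(s,\rho)}{\gamma(s)}\int_0^s g'\,r_{\rho\rho}\,dq .
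$$

Hence (4.5) gives $R''\ge0$ for every $k$ and $h$.

**2.** For the Laplacian, $1/g(s)=1/s$ is convex. However, $(1/g)''=(2g'^2-gg'')/g^3$ can be made negative at a point while $g'$ stays uniformly close to $1$. In high dimension, convexity therefore fails for some operators whose ellipticity constants are arbitrarily close to $1$.

**3.** The condition on $1/g$ is analogous to the inverse concavity conditions which govern the preservation of convexity by curvature flows (see [1]).

## 5. Disconnected Coincidence Sets

We now fix any $k\ge2$ and set

$$
h:=\tfrac{19}{10},\qquad b:=\tfrac74,\qquad b':=\tfrac95 .
$$

For $\delta\in(0,1)$ and $\kappa>0$ consider the coefficient

$$
a(q):=\frac\delta2+\frac{1-\delta/2}{1+e^{-\kappa(q-1-\delta)}}. \tag{5.1}
$$

It is real analytic and strictly increasing. Since $\delta/2\le a\le1$ and $qa'(q)$ is bounded, $Q$ is uniformly elliptic.

Let $W_0(p):=\frac12(p^2-1)^+$. For each $\delta$ we fix $\kappa$ so large that

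$$
g(s)\ge1\ \text{ for }s\ge\delta,\qquad g(1)\le1+\delta,\qquad |W-W_0|\le\delta . \tag{5.2}
$$

Such a choice is possible. As $\kappa\to\infty$ we have $\sigma(1)\to\delta/2$ and $\sigma(1+\delta)\to1+\delta$. Also,

$$
\sup|W-W_0|\le\frac12\int_0^\infty\big|a(q)-\mathbf 1_{\{q>1\}}\big|\,dq,
$$

and the right-hand side tends to a limit smaller than $\delta$.

By (5.2), the slope is close to $1$ wherever the flux lies between $\delta$ and $1$. The depth of a nearly round section is then close to its half-width. In an elongated section the flux exceeds $1$ and the depth is larger. The next subsection makes this precise.

### 5.1 The depth is not quasiconcave

Write $x=(x',y)\in\mathbb R^{k-1}\times\mathbb R$. Let $B'_L$ be the ball of radius $L$ in $\mathbb R^{k-1}$, and put $C_L:=B'_L\times(-b,b)$. The proof of the next lemma compares energies slice by slice, as in [7].

**Lemma 5.1.** *There are $L>1$ and $\delta_0>0$, depending only on $k$, such that $M(K)>h$ for every $\delta<\delta_0$ and every regular convex $K\supset C_L$.*

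**Proof.** *Step 1.* The convex conjugate of $W_0$ is

$$
W_0^*(s)=s\ \text{ for }0\le s\le1,\qquad W_0^*(s)=\tfrac12(s^2+1)\ \text{ for }s\ge1 .
$$

For $\psi\in H_0^1(-b,b)$ let $j(\psi):=\int_{-b}^b\big(W_0(|\psi'|)-\psi\big)\,dy$. The function $\phi(y):=\int_{|y|}^b\max(1,q)\,dq$ satisfies $\int\phi=\int|y|\,|\phi'|$. Consequently

$$
j(\phi)=-2\int_0^bW_0^*(q)\,dq .
$$

Now suppose that $\psi\le h$, and put $\omega(y):=\operatorname{sgn}(y)\,(|y|-\frac1{20})^+$. Then

$$
\int\psi=\int\psi\,\omega'+\int_{|y|<1/20}\psi\ \le\ -\int\psi'\omega+\frac h{10}.
$$

Young's inequality gives

$$
j(\psi)\ge-2\int_0^{17/10}W_0^*\,dq-\frac h{10}=j(\phi)+\eta,\qquad 
\eta:=2\int_{17/10}^{7/4}(W_0^*-h)\,dq . \tag{5.3}
$$

Here $\eta>0$, because $W_0^*(17/10)=1.945>h$.

*Step 2.* Let $w$ minimize $J(w):=\int_{C_L}\big(W(|\nabla w|)-w\big)$ over $H_0^1(C_L)$. By comparison, $w\le w_K$. If $M(K)\le h$, then (5.3) applies to almost every slice $w(x',\cdot)$. Using (5.2) and $|\nabla w|\ge|\partial_yw|$, we obtain

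$$
J(w)\ge|B'_L|\,\big(j(\phi)+\eta-2b\delta\big).
$$

On the other hand, the competitor $\phi(y)\min(1,L-|x'|)$ gives

$$
J(w)\le|B'_L|\,\big(j(\phi)+2b\delta+C/L\big),
$$

where $C$ depends only on $k$. The two bounds are incompatible if $L>2C/\eta$ and $\delta<\eta/(8b)$. $\square$

Fix an open ellipsoid $E\supset C_L$, centred at the origin, with semi-axes $L',\dots,L',b'$, where $L'>b'$. This is possible because $b'>b$. With $B$ the open unit ball of $\mathbb R^k$, define

$$
K(\alpha,\beta):=\alpha B+\beta E,\qquad m(\alpha,\beta):=M\big(K(\alpha,\beta)\big),\qquad \alpha>0,\ \beta\ge0 .
$$

These domains are regular. We show in Appendix A.3 that

$$
m(\alpha,\beta)=w_{K(\alpha,\beta)}(0),\qquad m\text{ is smooth},\qquad \partial_\alpha m>0. \tag{5.4}
$$

In a ball of radius $\varrho$, the solution of (3.3) is $\int_{|x|}^\varrho g(r/k)\,dr$. Hence (5.2) gives

$$
m(\alpha,\beta)\ge M(\alpha B)\ge\alpha-k\delta. \tag{5.5}
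$$

**Proposition 5.2.** *There are $\delta>0$, $\beta_*\in(0,1)$ and a positive affine function $\ell$ on $[0,1]$ such that*

$$
m(\ell(0),0)>h,\qquad m(\ell(\beta_*),\beta_*)<h,\qquad m(\ell(1),1)>h .
$$

**Proof.** Choose, in this order, $\beta_*$ and $\delta$ such that

$$
\beta_*\frac{L'^2}{b'}\le\frac1{10},\qquad \delta<\min\Big(\delta_0,\frac{\beta_*}{20k}\Big).
$$

Set $\ell(\beta):=(1-\beta)h+\beta_*/20$. The first inequality of the statement follows from (5.5), and the third from Lemma 5.1.

Let $K_*:=K(\ell(\beta_*),\beta_*)$. Its highest point is $(0,y_*)$, where

$$
y_*=\ell(\beta_*)+\beta_*b'=h-\beta_*/20 .
$$

The ellipsoid $E$ is contained in the ball of radius $L'^2/b'$ which is tangent to it at $(0,b')$. Moreover $\ell(\beta_*)+\beta_*L'^2/b'\le2$. It follows that $K_*$ is contained in the ball of radius $2$ centred at $(0,y_*-2)$.

We compare $w_{K_*}$ with the solution in this ball. Since $r/k\le1$ for $r\le2$, (5.2) and (5.4) give

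$$
m(\ell(\beta_*),\beta_*)=w_{K_*}(0)\le\int_{2-y_*}^2g(r/k)\,dr\le(1+\delta)\Big(h-\frac{\beta_*}{20}\Big)<h .
$$

The last inequality holds because $\delta<\beta_*/40$ and $h<2$. $\square$

### 5.2 Construction of the domain

**Theorem 5.3.** *Let $n\ge3$ and $h=19/10$. There is a real analytic, strictly increasing coefficient $a$, with $Q$ uniformly elliptic, which has the following property. For every $N\in\mathbb N$ there is a regular convex domain $\Omega\subset\mathbb R^n$ in which the coincidence set of (1.1) has at least $N$ connected components.*

**Proof.** Let $k=n-1$, and take $a$ as in (5.1), with $\delta$ given by Proposition 5.2.

*Step 1.* We first find a strictly concave piece of the level curve $\{m=h\}$. Let $(\beta_1,\beta_2)$ be the component of $\{\beta:m(\ell(\beta),\beta)<h\}$ which contains $\beta_*$. By Proposition 5.2, $0<\beta_1<\beta_2<1$.

By (5.4) and (5.5), for each $\beta\in[\beta_1,\beta_2]$ there is a unique $\varphi(\beta)\ge\ell(\beta)$ with $m(\varphi(\beta),\beta)=h$, and $\varphi$ is smooth. The difference $\varphi-\ell$ vanishes at $\beta_1$ and $\beta_2$ and is positive at $\beta_*$. Hence $\varphi''<0$ on some nondegenerate compact interval $T\subset(\beta_1,\beta_2)$.

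*Step 2.* Next we choose a convex family of sections which oscillates about this curve. Pick $t_1<\dots<t_{2N-1}$ in the interior of $T$, and a smooth function $\chi$ with $\chi(t_i)=(-1)^{i+1}$. For small $\mu>0$, the function $\alpha:=\varphi+\mu\chi$ is positive and concave on $T$. The set

$$
D:=\big\{(x,t):t\in\operatorname{int}T,\ x\in\alpha(t)B+tE\big\}
$$

is then a bounded convex domain, because $K(\alpha,\beta)$ is Minkowski linear in $(\alpha,\beta)$ and increasing in $\alpha$.

Put $K_i:=K\big(\varphi(t_i)+\tfrac\mu2\chi(t_i),\,t_i\big)$. Since $\partial_\alpha m>0$,

$$
\begin{aligned}
&\overline{K_i}\subset D_{t_i}\ \text{ and }\ M(K_i)>h &&\text{for odd } i,\\
&\overline{D_{t_i}}\subset K_i\ \text{ and }\ M(K_i)<h &&\text{for even } i.
\end{aligned} \tag{5.6}
$$

The sections of a convex domain at interior heights depend continuously on the domain in the Hausdorff distance. We may therefore replace $D$ by a regular convex domain which still satisfies (5.6).

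*Step 3.* By Corollary 3.2, for small $\varepsilon$ the set $\Lambda_\varepsilon$ meets the $N$ hyperplanes $\{z=t_i/\varepsilon\}$ with $i$ odd. It avoids the hyperplanes with $i$ even, which separate them. Thus $\Omega=\Omega_\varepsilon$ has the required property. $\square$

## Appendix A

### A.1 Proof of Lemma 2.2

In case 1, let $\psi:=(u-U)^+\in H_0^1(G)$, extended by zero. Since $U\ge0$, we have $u-\psi\in\mathcal K$. Subtracting the weak inequality for $U$ from (2.1) gives

$$
\int\big(A(\nabla u)-A(\nabla U)\big)\cdot\nabla\psi\le0 .
$$

Strict monotonicity implies $\nabla\psi=0$, and hence $\psi=0$.

In case 2, let $\psi:=(U-u)^+$ and use $u+\psi$ in (2.1). Since $u\ge0$, the function $\psi$ vanishes where $U\le0$. It is therefore an admissible test function for the inequality $QU\ge1$, and we conclude in the same way. $\square$

### A.2 The gradient bound in Proposition 4.2

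We keep the notation of that proof and write $Q$ and $A$ for the modified operator and its vector field.

*Step 1.* Consider a point of $\partial\Omega_\varepsilon$ off the axis. The inward normal from this point reaches the axis after a distance

$$
\mathcal N=\sqrt{f^2+\varepsilon^2(ff')^2},
$$

where $f$ and $f'$ are evaluated at $\varepsilon z$. For $\varepsilon=1$ this is a principal radius of curvature of the regular domain $D$, so $ff'$ is bounded. By (4.6), $\mathcal N\le R^\sharp$ for all small $\varepsilon$.

Let $d$ be the distance to $\partial\Omega_\varepsilon$. It is concave in $\Omega_\varepsilon$ and depends only on $(|x|,z)$. Consider a point with $x\ne0$ at which $d$ is twice differentiable. Its nearest boundary point lies in the same meridian half-plane. Let $\vartheta$ be the angle between the outer normal there and $x/|x|$. Then

$$
|x|=(\mathcal N-d)\cos\vartheta,\qquad \partial_{|x|}d=-\cos\vartheta .
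$$

The Hessian $D^2d$ thus has $k-1$ eigenvalues equal to $-1/(\mathcal N-d)$, and its other eigenvalues are nonpositive. By concavity, the singular part of the measure $-\Delta d$ is nonnegative. Hence, in the sense of measures,

$$
-\Delta d\ge\frac{k-1}{R^\sharp-d}\qquad\text{on }\{d<R^\sharp-\rho^\sharp\}. \tag{A.1}
$$

*Step 2.* Let $U:=V_{\rho^\sharp}\big((R^\sharp-d)^+\big)$ and $S:=S_{\rho^\sharp}$. On $\{U>0\}=\{d<R^\sharp-\rho^\sharp\}$ we have $A(\nabla U)=-S(R^\sharp-d)\nabla d$, because $|\nabla d|=1$ almost everywhere. By (A.1) and (4.1),

$$
QU=S'(R^\sharp-d)-S(R^\sharp-d)\,\Delta d\ \ge\ 1 .
$$

Also $U=h$ on $\partial\Omega_\varepsilon$, and $V_{\rho^\sharp}'\le P$ on $[0,R^\sharp]$. Lemma 2.2(2) yields

$$
h-Pd\le U\le u_\varepsilon\le h. \tag{A.2}
$$

*Step 3.* Let $\xi\in\mathbb R^n$ and $G:=\Omega_\varepsilon\cap(\Omega_\varepsilon-\xi)$. The function $\widehat U:=u_\varepsilon(\cdot+\xi)+P|\xi|$ is nonnegative and satisfies $Q\widehat U\le1$ in $G$. By (A.2), $\widehat U\ge h\ge u_\varepsilon$ on $\partial G$. Lemma 2.2(1) gives $u_\varepsilon\le\widehat U$ in $G$. As $\xi$ is arbitrary, $|\nabla u_\varepsilon|\le P$. $\square$

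### A.3 Proof of (5.4)

Let $K=K(\alpha,\beta)$ and $w=w_K$. The domain $K$ is convex and symmetric in each coordinate, so $w$ is even in each coordinate. For $c>0$, reflection in $\{x_i=c\}$ maps $K\cap\{x_i>c\}$ into $K$. Comparing $w$ with its reflection on this cap shows that $w$ is nonincreasing in $x_i$ for $x_i>0$. Hence $\max w=w(0)$.

The boundary of $K(\alpha,\beta)$ depends smoothly on $(\alpha,\beta)$. We can therefore pull (3.3) back to a fixed domain by a smooth family of diffeomorphisms which fix the origin. The linearized operator

$$
\mathcal L:=\operatorname{div}\big(DA(\nabla w)\nabla\,\cdot\,\big)
$$

is uniformly elliptic, with smooth coefficients and no zero-order term. By Schauder theory [5, Ch. 6], it is invertible on Hölder spaces under the Dirichlet condition. The implicit function theorem shows that $w$, and hence $m$, depends smoothly on $(\alpha,\beta)$.

Finally, as $\alpha$ increases, the boundary moves outward with unit normal speed. The derivative $\dot w:=\partial_\alpha w$ therefore solves $\mathcal L\dot w=0$ in $K$, with $\dot w=-\partial_\nu w$ on $\partial K$, where $\nu$ is the outer normal. This boundary value is positive by Hopf's lemma. The maximum principle gives $\partial_\alpha m=\dot w(0)>0$. $\square$
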